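\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Db}{\mathsf{D}^b}
\newcommand{\Dsg}{\mathsf{D}_{\mathrm{Sg}}}
\newcommand{\MF}{\mathsf{MF}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\tr}{\mathsf{T}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\level}{level}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\modu}{mod}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Spec}{Spec}
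\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\id}{id}

\title{Uniform duality for bounded derived categories of complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that over a locally complete intersection ring the Grothendieck dual of a bounded complex can be built from that complex with a number of cones bounded in terms of the embedding dimension alone. More generally, we use discrete valuations to compute the number of cones needed to build one complex from another, up to an asymptotically optimal factor. We also give a version for schemes and an application to annihilators of Tate cohomology.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In \cite{Ste14b} Stevenson, answering a question of Dao and Takahashi, proved that over a complete intersection $R$ the functor $M\mapsto M^\vee=\RHom_R(M,R)$ preserves every thick subcategory of the singularity category and of the bounded derived category. Liu and Pollitz \cite{LP21} extended this to all locally complete intersection rings. So $M^\vee$ can be built from $M$ by finitely many cones and retracts, and one can ask how many cones it takes. The existing proofs go through a classification of thick subcategories by supports and give no estimate. We prove that there is a bound which is independent of $M$ and of the equations of $R$. If $\edim R_\fm+\codim R_\fm\leq n$ for all maximal ideals $\fm$, where $n\geq 1$, then
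\[
\level_M M^\vee\leq n(n+1)\qquad\text{for all } M\in\Db(\modu R).
\]
This is Theorem~\ref{thm_duality}. Since the codimension is at most the embedding dimension, it is a bound in terms of the latter. Corollary~\ref{cor_schemes} extends it to schemes, including all those considered in \cite{Ste14b}.

Supports cannot detect such a bound. Over $k[[x]]$ the modules $k$ and $k[[x]]/(x^d)$ have the same support, but the second has level $d$ with respect to the first. What does detect it is an order of vanishing along each discrete valuation of the ring of cohomology operators. A complex is described by a matrix over this ring and duality transposes the matrix, so the orders of $M$ and $M^\vee$ agree. To pass from orders to levels we follow the tensor nilpotence argument of Hopkins, Neeman and Thomason \cite{Hop87,Nee92,Tho97}. We make it effective by blowing up, as in the proofs of the Brian\c{c}on--Skoda theorem in \cite{LT81,MMRS25}.

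The same method determines the level of any complex with respect to any other up to the factor $n(n+1)$ (Theorem~\ref{thm_levels}), and this factor cannot be lowered below $n^2-n+1$. For duality itself we find the optimal order of growth, which is linear, in two situations: in characteristic $2$, and in other characteristics if tensoring with complexes over the ring of operators is not counted. For the ordinary level in characteristic different from $2$ we fall short of this, and only show that the optimal bound is at least linear and at most quadratic in $n$.

\section{Duality and valuations on complete intersections}\label{sec_duality}

Our rings are commutative and noetherian, and complexes are graded cohomologically. We write $\Dsg(R)$ for the quotient of $\Db(\modu R)$ by the perfect complexes. The codimension of a local ring is its embedding dimension minus its dimension.

Let $X$ and $Y$ be objects of a triangulated category. Following \cite{ABIM10}, $\level_XY$ is the least $\ell$ such that $Y$ is a direct summand of an iterated extension of $\ell$ objects, each a finite sum of suspensions of $X$. Level is subadditive on triangles, does not increase under exact functors, and is preserved by fully faithful ones. A morphism is an \emph{$X$-ghost} if $\Hom(\Sigma^iX,-)$ kills it for all $i$. The ghost lemma says that if $\level_XY\leq\ell$, then every composite of $\ell$ $X$-ghosts starting at $Y$ is zero.

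Until Theorem~\ref{thm_duality} we fix a regular local ring $Q$ of dimension $e$ and a regular sequence $f_1,\dots,f_c$ in its maximal ideal, and we set
\begin{equation}\label{eq_setup}
R=Q/(f_1,\dots,f_c),\quad S=Q[\chi_1,\dots,\chi_c],\quad W=\sum f_i\chi_i,\quad n=e+c.
\end{equation}
We assume $n\geq1$. Thus $S$ is a regular domain of dimension $n$. It is graded with each $\chi_i$ in degree $2$, and $\sigma$ denotes its $Q$-algebra automorphism $\chi_i\mapsto-\chi_i$.

For $w\in S$ of degree $2$, a \emph{factorization} of $w$ is a finitely generated graded free $S$-module $X$ with an endomorphism $D$ of degree $1$ such that $D^2=w$. These form a triangulated homotopy category $\MF(w)$. With the usual sign rules there are exact tensor products $\MF(w)\times\MF(w')\to\MF(w+w')$ over $S$, and $X\in\MF(w)$ has a dual $X^*\in\MF(-w)$. For $X,Y\in\MF(w)$ the morphism complex $\Hom(X,Y)\cong Y\otimes X^*$ is an object of $\MF(0)$. We also need the \emph{transpose} $X^\tr\in\MF(w)$. This is the dual graded module equipped with the transpose of the matrix $D$, with no signs inserted.

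The first two lemmas are essentially known; see \cite[Section~5]{ABIM10} for the first, and \cite{AB00a}, \cite[Section~7]{BS15} and \cite{LP25} for the functor in the second. We give the arguments since we need the precise form of the duality.

\begin{lem}\label{lem_level}
If $F\in\MF(0)$ and $X\in\MF(W)$, then $\level_X(F\otimes X)\leq n+1$.
\end{lem}
\begin{proof}
It suffices to show $\level_SF\leq n+1$. The cycles of an acyclic object of $\MF(0)$ are, up to shift, an arbitrarily high syzygy of themselves, so they are projective and the object is contractible. Hence an object with free cohomology is a sum of suspensions of $S$. In general, choose a map from a finite sum of suspensions of $S$ to $F$ which is surjective on cohomology. The cohomology of its cone is a shifted syzygy of $H^*(F)$. After $n$ such steps the cohomology is projective, hence free.
\end{proof}

Let $E$ be the Koszul dg algebra on $f_1,\dots,f_c$ over $Q$, with generators $\xi_1,\dots,\xi_c$ of degree $-1$. Restriction along $E\to R$ identifies $\Db(\modu R)$ with the derived category of dg $E$-modules with finitely generated cohomology. Call a dg $E$-module $(M,\partial)$ \emph{finite} if it is free of finite rank over $Q$. In this case
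\[
\wt M=\Big(S\otimes_QM,\ \partial+\sum\chi_i\xi_i\Big)
\]
is a factorization of $W$.

\begin{lem}\label{lem_bgg}
The assignment $M\mapsto\wt M$ induces a fully faithful exact functor $\Db(\modu R)\to\MF(W)$, and
\[
\wt{M^\vee}\cong\Sigma^c(\sigma^*\wt M)^*\cong\Sigma^c\wt M^\tr.
\]
\end{lem}
\begin{proof}
A dg $E$-module with finitely generated cohomology has a bounded above semifree resolution which is degreewise finite over $Q$. As $Q$ is regular, its soft truncations far enough to the left are finite dg modules, and any given map or homotopy from the resolution to a bounded dg module factors through them. So $\Db(\modu R)$ is the Verdier quotient of the homotopy category of finite dg modules by the acyclic ones.

For finite $M$ and $N$, the universal resolution of \cite[Sections~2 and~3]{AB00a} gives a natural quasi-isomorphism $\RHom_E(M,N)\simeq\Hom(\wt M,\wt N)$, under which a morphism of dg modules $g$ corresponds to $1\otimes g$. Our assignment commutes with suspensions and cones, and by this formula it kills acyclic modules. It therefore descends to an exact functor, which by the same formula is fully faithful.

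Since $\Hom_Q(E,Q)\cong\Sigma^{-c}E$, the object $M^\vee$ is represented by $\Sigma^c\Hom_Q(M,Q)$. On an element $\varphi\in\Hom_Q(M,Q)$ of degree $j$ we have
\[
\partial\varphi=(-1)^{j+1}\varphi\circ\partial\quad\text{and}\quad\xi_i\varphi=(-1)^j\varphi\circ\xi_i.
\]
This gives the first isomorphism. Rescaling the degree $j$ part of $\Hom_Q(M,Q)$ by $(-1)^{j(j+1)/2}$ removes both signs and gives the second.
\end{proof}

By a \emph{valuation} we mean a discrete valuation $v$ of rank one on the fraction field of $S$ which is non-negative on $S$. No compatibility with the grading is required. Write $\cO_v$ for its valuation ring. Since $S$ lives in even degrees, a factorization $X$ yields a $\mathbb Z/2$-graded factorization $X_v=\cO_v\otimes_SX$. This operation is exact and compatible with $\otimes$ and $\Hom$.

\begin{defn}
The \emph{order} of a factorization $X$ along $v$ is
\[
v(X)=\min\{v(s)\mid s\in\cO_v\text{ and } s\cdot\id_{X_v}\text{ is null-homotopic}\}\in\mathbb N\cup\{\infty\}.
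\]
\end{defn}

The order is unchanged by suspension. Transposing an equation $Dh+hD=s$ shows that
\begin{equation}\label{eq_transpose}
v(X^\tr)=v(X).
\end{equation}
We will show that orders control levels. There are two steps: a computation over each $\cO_v$, and a nilpotence statement which brings the result back to $S$. For $X\in\MF(W)$ complete the unit map to a triangle
\begin{equation}\label{eq_unit}
J\xrightarrow{\ \iota\ }S\longrightarrow\End(X)\longrightarrow\Sigma J
\end{equation}
in $\MF(0)$.

\begin{lem}\label{lem_local}
Let $Y\in\MF(W)$ and let $m\geq1$. If $v(Y)\leq m\,v(X)$, then $\iota^{\otimes m}\otimes\id_Y$ is null-homotopic over $\cO_v$.
\end{lem}
\begin{proof}
Put $\cO=\cO_v$ and $a=v(X)$, and let $t$ be a uniformizer. Suppose first that $a$ is finite. The even cohomology $H$ of $\End(X_v)$ is an $\cO/t^a$-module in which the identity generates a free submodule. As $\cO/t^a$ is self-injective, there is a map $H\to\cO/t^a$ sending the identity to $1$. The even cycles are a free summand of the even part of $\End(X_v)$, so this map lifts to a linear form $\rho$ on the even part. It sends boundaries into $t^a\cO$. Thus $\rho$ and $t^{-a}\rho d$ define a chain map from $\End(X_v)$ to the cone $K$ of $t^a\colon\cO\to\cO$. Its composite with the unit is homotopic to the canonical map $\cO\to K$. Hence $J_v\to\cO\to K$ is null-homotopic, and $\iota_v$ is homotopic to a multiple of $t^a$. So $\iota_v^{\otimes m}$ is homotopic to a multiple of $t^{am}$, and $t^{am}$ kills $Y_v$.

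Now suppose $a=\infty$. Since $W$ kills $X$ up to homotopy, we have $W=0$. Then $X_v$ is a $\mathbb Z/2$-graded complex whose cohomology is not torsion, so it has $\cO$ or $\Sigma\cO$ as a summand. Projecting $\End(X_v)$ onto the endomorphisms of this summand splits the unit, and $\iota_v$ is null-homotopic.
\end{proof}

The next lemma is of Brian\c{c}on--Skoda type. Applied to the Koszul complex of an ideal $I$, its proof gives the containment $(\overline I)^n\subseteq I$. We use the fact that for a regular ring $S$ and a proper surjective map $V\to\Spec S$ the map $S\to\mathbf R\Gamma(V,\cO_V)$ splits in the derived category \cite[Theorem~1.2]{Bha18}. Only the birational case is needed.

\begin{lem}\label{lem_nil}
Let $G\in\MF(0)$ and let $\gamma\in G$ be a cycle of degree zero which is a boundary in $G_v$ for every valuation $v$. Then $\gamma^{\otimes n}$ is a boundary in $G^{\otimes n}$.
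\end{lem}
\begin{proof}
Let $C$ be the $2$-periodic complex of ungraded finite free $S$-modules with $C^0=G^{\mathrm{even}}$ and $C^{-1}=G^{\mathrm{odd}}$. There is a natural chain map from $C^{\otimes n}$ to the periodic complex associated to $G^{\otimes n}$, so it is enough to show that $\gamma^{\otimes n}$ is a boundary in $C^{\otimes n}$. Note that $C$ is K-flat, because $S$ has finite global dimension.

Let $r$ be the rank of $d\colon C^{-1}\to C^0$. If $r=0$ then $\gamma=0$, so assume $r>0$. The augmented matrix $(d\,|\,\gamma)$ also has rank $r$. Let $I\subseteq I'$ be the ideals of $r\times r$ minors of $d$ and of $(d\,|\,\gamma)$. By hypothesis $I\cO_v=I'\cO_v$ for every $v$. The valuative criterion for integral dependence \cite[Theorem~6.8.3]{SH06} shows that $I$ is a reduction of $I'$. So on the blowup $\pi\colon V\to\Spec S$ of $I'$ the ideals $I\cO_V$ and $I'\cO_V$ are equal and invertible.

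At each point of $V$ this ideal is generated by a single minor $\Delta$ of $d$. By Cramer's rule $\gamma$ is a linear combination of the $r$ columns involved in $\Delta$, with coefficients in $\Delta^{-1}I'$. These coefficients are regular at the point. Hence $\gamma$ is a global section of the image sheaf $\mathcal B$ of $\pi^*d$.

The subcomplex $\pi^*C^{-1}\to\mathcal B$ of $\pi^*C$ is quasi-isomorphic to $\Sigma\mathcal Z$, where $\mathcal Z=\ker\pi^*d$. So in the derived category of $V$ the map $\gamma\colon\cO_V\to\pi^*C$ factors through $\Sigma\mathcal Z$. Therefore $\gamma^{\otimes n}$ factors through the $n$th derived tensor power of $\Sigma\mathcal Z$, whose cohomology sheaves lie in degrees at most $-n$. The fibres of $\pi$ have dimension at most $n-1$, so quasi-coherent sheaves on $V$ have no cohomology in degrees $\geq n$. It follows that $\gamma^{\otimes n}$ vanishes in
\[
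H^0(V,\pi^*C^{\otimes n})=H^0\big(\mathbf R\Gamma(V,\cO_V)\otimes_S^{\mathbf L}C^{\otimes n}\big).
\]
By the splitting recalled above, $H^0(C^{\otimes n})$ injects into this group.
\end{proof}

\begin{prop}\label{prop_build}
Let $X,Y\in\MF(W)$ and $m\geq1$, and suppose $v(Y)\leq m\,v(X)$ for every valuation $v$. Then $Y$ is a direct summand of an iterated extension of $mn$ objects of the form $F\otimes X$ with $F\in\MF(0)$. In particular $\level_XY\leq mn(n+1)$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem_local} we may apply Lemma~\ref{lem_nil} to the cycle $\gamma=\iota^{\otimes m}\otimes\id_Y$ of
\[
G=\Hom(J^{\otimes m}\otimes Y,Y)\cong(J^{\otimes m})^*\otimes\End(Y).
\]
Multiplication in $\End(Y)$ gives a chain map $G^{\otimes n}\to(J^{\otimes mn})^*\otimes\End(Y)$ which sends $\gamma^{\otimes n}$ to $\iota^{\otimes mn}\otimes\id_Y$. So the latter morphism is zero in $\MF(W)$, and $Y$ is a summand of its cone. By \eqref{eq_unit} and the octahedral axiom this cone is an iterated extension of the objects
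\[
J^{\otimes j}\otimes\End(X)\otimes Y\cong\big(J^{\otimes j}\otimes\Hom(X,Y)\big)\otimes X,\qquad0\leq j<mn.
\]
The last assertion follows from Lemma~\ref{lem_level}.
\end{proof}

We can now prove the main theorem. A ring is \emph{locally a complete intersection} if the completion of each of its local rings is a quotient of a regular local ring by a regular sequence.

\begin{thm}\label{thm_duality}
Let $R$ be locally a complete intersection, and let $n\geq1$ be an integer with $\edim R_\fm+\codim R_\fm\leq n$ for every maximal ideal $\fm$. Then for every $M\in\Db(\modu R)$,
\[
\level_MM^\vee\leq n(n+1),
\]
both in $\Db(\modu R)$ and in $\Dsg(R)$. If $R$ is regular, or if $2=0$ in $R$, then $\level_MM^\vee\leq n+1$.
\end{thm}
\begin{proof}
It suffices to work in $\Db(\modu R)$. By results of Letz \cite[Sections~2 and~3]{Let21}, the level of one object of $\Db(\modu R)$ with respect to another is the supremum of the corresponding levels over the completed local rings $\widehat{R_\fm}$. Duality commutes with these flat base changes, so we may assume $R$ is complete local. The case of a field is trivial. Otherwise choose a presentation \eqref{eq_setup} with $e=\edim R$, taking $Q$ of characteristic $2$ if $R$ is. We may assume $n=e+c$.

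Put $X=\wt M$. By Lemma~\ref{lem_bgg} we have $\level_MM^\vee=\level_XX^\tr$. By \eqref{eq_transpose}, Proposition~\ref{prop_build} applies with $m=1$ and gives the first bound.

If $c=0$ or $2=0$, then $\sigma$ is the identity and $2W=0$. So $X^\tr\cong X^*$ and $X^*\otimes X^*\in\MF(0)$. Since $X^*$ is a summand of $X^*\otimes X\otimes X^*$, Lemma~\ref{lem_level} gives the second bound.
\end{proof}

\begin{rem}
The splitting in the last paragraph is the one used over exterior algebras in \cite{LP21}, where a sign twist also appears and is handled with supports. Proposition~\ref{prop_tensor} shows that no such one step argument is available in other characteristics.
\end{rem}

On a scheme one has to allow twists by line bundles. The covering in the next statement exists for every closed subscheme of a separated regular noetherian scheme, since such schemes have ample families of line bundles. We therefore obtain a uniform version of \cite[Corollary~4.11]{Ste14b}.

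\begin{cor}\label{cor_schemes}
Let $Z$ be a noetherian scheme whose local rings are complete intersections with $\edim+\codim\leq n$, where $n\geq1$. Suppose $Z$ is covered by $p$ affine opens, each the non-vanishing locus of a section of a line bundle. Then for $M\in\Db(\Coh Z)$ the dual $M^\vee=\mathbf R\mathcal Hom(M,\cO_Z)$ is a direct summand of an iterated extension of $pn(n+1)$ objects, each a finite sum of suspensions of twists of $M$ by line bundles. The same holds in the singularity category of $Z$.
\end{cor}
\begin{proof}
Each intersection of members of the cover is affine and is the non-vanishing locus of a section of a line bundle $L$. Let $j$ run over the inclusions of these intersections. The \v Cech complex exhibits $M^\vee$ as an iterated extension of $p$ finite sums of suspensions of objects $j_*j^*M^\vee$. By Theorem~\ref{thm_duality}, $M^\vee$ is therefore a summand of an iterated extension $A$ of $pn(n+1)$ finite sums of suspensions of objects $j_*j^*M$.

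Now $j_*j^*M$ is the colimit of the complexes $M\otimes L^{\otimes a}$, so any map to it from an object of $\Db(\Coh Z)$ factors through one of them. This property passes to extensions, as in \cite[Section~2.2]{BV03}. Indeed, let $A'\to A\to A''$ be a triangle and let $C\to A$ be a map with $C\in\Db(\Coh Z)$. Factor $C\to A''$ through a coherent object $B''$, let $C'$ be the fibre of $C\to B''$, and factor the induced map $C'\to A'$ through a coherent object $B'$. Then $C\to A$ factors through the homotopy pushout of $C\leftarrow C'\to B'$, which is an extension of $B''$ by $B'$. By induction the split monomorphism $M^\vee\to A$ factors through an object of the required form.
\end{proof}

\section{Symmetry of annihilators}

Avramov and Buchweitz proved that over a complete intersection $\Ext$ vanishes in high degrees if and only if $\Tor$ does \cite[Theorem~III]{AB00b}. The uniform bound compares the two theories when they do not vanish. We write $\widehat{\Ext}$ and $\widehat{\Tor}$ for Tate cohomology and homology.

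\begin{thm}
Let $R$ and $n$ be as in Theorem~\ref{thm_duality}, and let $M$ and $N$ be maximal Cohen--Macaulay $R$-modules. If an ideal $\fa$ annihilates one of
\[
\bigoplus_{i\in\mathbb Z}\widehat{\Ext}{}^i_R(M,N)\quad\text{and}\quad\bigoplus_{i\in\mathbb Z}\widehat{\Tor}{}_i^R(M,N),
\]
then $\fa^{n(n+1)}$ annihilates the other.
\end{thm}
\begin{proof}
For $A\in\Dsg(R)$ put $H(A)=\bigoplus_i\Hom_{\Dsg(R)}(A,\Sigma^iN)$. The long exact sequence of a triangle shows that if $\fa$ kills $H(A)$ and $\level_AB\leq\ell$, then $\fa^\ell$ kills $H(B)$. The first module in the statement is $H(M)$. The second is $H(M^\vee)$, because the dual of a complete resolution of $M$ is, up to shift, a complete resolution of $M^\vee$. Now apply Theorem~\ref{thm_duality} to $M$ and to $M^\vee$.
\end{proof}

Taking $\fa=R$ recovers the equivalence of the vanishing of the two Tate theories.

\section{Levels in the bounded derived category}

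We return to the setting of \eqref{eq_setup}. The classification in \cite[Theorem~4.9]{Ste14b} decides whether $\level_MN$ is finite, and we now estimate its value. For $M,N\in\Db(\modu R)$ let $\theta(M,N)$ be the least integer $m\geq1$ such that $v(\wt N)\leq m\,v(\wt M)$ for every valuation $v$, and put $\theta(M,N)=\infty$ if there is no such integer.

\begin{thm}\label{thm_levels}
For all $M,N\in\Db(\modu R)$ with $N\neq0$,
\[
\theta(M,N)\leq\level_MN\leq n(n+1)\,\theta(M,N).
\]
\end{thm}
\begin{proof}
The upper bound is Proposition~\ref{prop_build} combined with Lemma~\ref{lem_bgg}. The order of a direct sum is the maximum of the orders of its summands. If $s$ and $s'$ kill the outer terms of a triangle, then $ss'$ kills the middle term, so the order is subadditive on triangles. This gives the lower bound.
\end{proof}

\begin{rem}
For an isolated hypersurface singularity, Ballard, Favero and Katzarkov \cite{BFK12} bound the generation time of every generator of the singularity category in terms of the dimension and the Loewy length of the Tjurina algebra. That bound depends on the equation. In Theorem~\ref{thm_levels} all such dependence is absorbed by $\theta$, and the singularities are arbitrary.
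\end{rem}

The rest of the paper concerns sharpness. Throughout, $k$ is a field. We first show that the factor in Theorem~\ref{thm_levels} is asymptotically optimal.

\begin{prop}\label{prop_sharp}
Let $n\geq2$ and $d=n^3$. Let $R=Q$ be the localization of $P=k[x_1,\dots,x_n]$ at $\fm=(x_1,\dots,x_n)$, and put $M=P/\fm^d$ and $N=P/(x_1^d,\dots,x_n^d)$. Then $\theta(M,N)=1$ and $\level_MN\geq n^2-n+1$.
\end{prop}
\begin{proof}
The order of a cyclic module $R/I$ along $v$ is the least value of $v$ on $I$. So both modules have order $d\min_iv(x_i)$, and $\theta(M,N)=1$.

We work in the derived category of graded $P$-modules. For $1\leq i\leq n$ the $i$th term of the minimal free resolution of $M$ is generated in degree $d+i-1$. For $i<n$ we have $\Ext^i(M,P)=0$, so $\Ext^i(M,M)$ embeds in $\Ext^{i+1}(M,\fm^d)$, which lives in degrees $\geq-i$. Also $\Ext^n(M,M)$ lives in degrees $\geq-(d+n-1)$. Put $\mu=(d+n-1)/n\geq1$. Then $\Ext^i(M,M)_j\neq0$ implies $j+\mu i\geq0$.

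Call $\Sigma^qM(p)$ a \emph{cell} of \emph{weight} $p+\mu q$. For cells $A$ and $A'$ of weights $\omega$ and $\omega'$ we have shown that
\begin{equation}\label{eq_weight}
\Hom(A,\Sigma A')=0\quad\text{if }\omega'<\omega-\mu.
\end{equation}

Let $\ell=\level_MN$. Starting from $N_0=N$, choose triangles $C_i\to N_i\to N_{i+1}$, where $C_i$ is a finite sum of cells through which every map from a cell to $N_i$ factors. This is possible since all objects involved have cohomology of finite length. For such objects, morphisms over $R$ are the direct sum of the graded morphisms of all degrees. So the maps $N_i\to N_{i+1}$ become $M$-ghosts over $R$, and $N\to N_\ell$ is zero. Thus $N$ is a graded summand of an iterated extension $X$ of $\ell$ sums of cells.

We claim that for any such $X$ and any real $\alpha$ there is a triangle $X'\to X\to X''$, where $X'$ is an iterated extension of cells of weight $\geq\alpha-(\ell-1)\mu$ and $X''$ is one of cells of weight $<\alpha$. This is clear if $\ell=1$. Otherwise take a triangle $Y\to X\to C'\oplus C''$, where $Y$ has $\ell-1$ layers and $C'$, $C''$ are sums of cells of weights $\geq\alpha$ and $<\alpha$ respectively. Apply the claim to $Y$ and $\alpha-\mu$. Then $X$ is filtered by $Y',Y'',C',C''$, in this order. By \eqref{eq_weight} we have $\Hom(C',\Sigma Y'')=0$, so the two middle terms can be exchanged. This proves the claim.

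Take $\alpha=0$ and put $s=n(d-1)$. A cell with $H^0$ non-zero in degree $0$ has weight $\geq0$, so $H^0(X')_0\to H^0(X)_0$ is surjective. The generator of $N$ is not killed by $\fm^s$, and hence $H^0(X')_s\neq0$. But a cell with $H^0$ non-zero in degree $s$ has weight at most $d-1-s$. Therefore $(\ell-1)\mu\geq s-d+1=(n-1)(d-1)$, that is,
\[
\ell-1\geq n(n-1)-\frac{n^2(n-1)}{d+n-1}>n(n-1)-1.\qedhere
\]
\end{proof}

Next we turn to duality. The following examples show that no bound can depend only on the dimension or only on the codimension. They also show that the bound $n+1$ in characteristic $2$ is optimal up to a factor of about $2$.

\begin{prop}\label{prop_linear}
For every $r\geq1$ there is a local complete intersection $k$-algebra $R$ with $\edim R+\codim R=2r+2$, and an object $M$ with $\level_MM^\vee\geq r+1$ in $\Dsg(R)$, hence also in $\Db(\modu R)$. One can take $R$ to be artinian, or to be a hypersurface.
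\end{prop}
\begin{proof}
Let $A=k[x]/(x^3)$ and let $L$ be the complex $A\xrightarrow{x}A\xrightarrow{x^2}A$. Both $L$ and $L^\vee$ are indecomposable. Their top cohomology modules have different lengths, so $L^\vee$ is not a suspension of $L$. By the Krull--Schmidt theorem the evaluation map $\Hom^*(L,L^\vee)\otimes_kL\to L^\vee$ does not split. The map $g$ from $L^\vee$ to its cone is thus a non-zero $L$-ghost. By the K\"unneth formula, the $r$th tensor power of $g$ over $k$ is non-zero, and it is a composite of $r$ $L^{\otimes r}$-ghosts between perfect complexes over $A^{\otimes r}$.

Put $R=A^{\otimes r}\otimes_kk[z]/(z^2)$. For perfect complexes $U$ and $U'$ over $A^{\otimes r}$ there is a natural isomorphism
\[
\Hom^*_{\Dsg(R)}(U\otimes_kk,U'\otimes_kk)\cong\Hom^*(U,U')\otimes_k\widehat{\Ext}{}^*_{k[z]/(z^2)}(k,k).
\]
So the functor $U\mapsto U\otimes_kk$ is faithful and preserves ghosts. It also commutes with duality. The ghost lemma gives the result for $M=L^{\otimes r}\otimes_kk$.

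For a hypersurface, start instead with $A=k[x,y]$ and $L=A/(x,y)^2$, and localize at the origin at the end. Here $L^\vee$ is a suspension of an indecomposable module which is not cyclic, and the same argument applies.
\end{proof}

Finally, by Proposition~\ref{prop_build} the factorization $\wt{M^\vee}$ is a summand of an iterated extension of $n$ objects of the form $F\otimes\wt M$. In characteristic $2$ one such object is enough. In all other characteristics linear growth is unavoidable.

\begin{prop}\label{prop_tensor}
Suppose $k$ has characteristic different from $2$. For every $r\geq1$ there is a hypersurface $R$ over $k$, with $n=3r+2$, and an object $M\in\Db(\modu R)$ such that $\wt{M^\vee}$ is not a summand of an iterated extension of $r$ objects $F\otimes\wt M$ with $F\in\MF(0)$.
\end{prop}
\begin{proof}
Let $C$ be the Koszul dg algebra on $x^3,x^2y,xy^2,y^3$ over $k[x,y]$. It has an internal grading with the exterior generators in degree $3$. As the four cubics generate an ideal of grade $2$, there is a homogeneous cycle $s\in C^{-2}$ which is not a boundary. Form the graded-commutative dg algebra
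\[
B=C[t,\chi]\langle T\rangle,\qquad|t|=0,\quad|\chi|=2,\quad|T|=-1,\quad dT=t-\chi s.
\]
It is free of finite rank over $S_1=k[x,y,t,\chi]$. The algebra $B'=\sigma^*B$ has $dT=t+\chi s$ instead. Let $\phi\colon J_1\to S_1$ be the fibre of the unit $S_1\to B$. Then $\phi\otimes\id_B=0$, because multiplication splits $B\to B\otimes B$.

We claim that $\phi\otimes\id_{B'}$ is non-zero, even after inverting $\chi$. If it were zero, then so would be $J_1\to S_1\to B'[\chi^{-1}]$. There would then be an $S_1$-linear chain map $\psi\colon B\to B'[\chi^{-1}]$ with $\psi(1)\sim1$, where $\sim$ means cohomologous. It would satisfy
\[
\chi\psi(s)\sim\psi(t)=t\psi(1)\sim t\sim-\chi s.
\]
Compose $\psi$ with the inclusion $C\to B$ and with the dg algebra map $B'[\chi^{-1}]\to C[\chi^{\pm1}]$ given by $T\mapsto0$ and $t\mapsto-\chi s$. Take the coefficient of $\chi^0$, and then the component of internal degree zero. This yields a homogeneous $k[x,y]$-linear chain map $\psi'\colon C\to C$ with $\psi'(1)=1$ and $\psi'(s)\sim-s$. By homogeneity $\psi'$ preserves each $\bigwedge^ik^4\subset C^{-i}$. For $i\geq1$ the differential is injective on this subspace, since the cubics are linearly independent. By induction on $i$ it follows that $\psi'$ is the identity. Then $2s\sim0$, a contradiction.

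Now let $Q$ be the localization at the origin of the polynomial ring in $z$ and in $r$ copies of the variables $x,y,t$, and let $R=Q/(z^2)$. Let $K$ be the factorization $(z,\chi z)$ of $\chi z^2$. Let $B_j$ and $\phi_j$ be the copies of $B$ and $\phi$ in the $j$th set of variables, extended to $S=Q[\chi]$, and put
\[
X=K\otimes B_1\otimes\dots\otimes B_r.
\]
Its differential has the form $\partial+\chi\xi$ with $\partial$ and $\xi$ defined over $Q$. So $X=\wt M$ for a finite dg module $M$.

Each $\phi_j$ vanishes when tensored with any $F\otimes X$. By induction on the number of layers, $\Phi=\phi_1\otimes\dots\otimes\phi_r$ vanishes when tensored with any summand of an iterated extension of $r$ such objects. For a factorization $Y$, the map $\Phi\otimes\id_Y$ is zero exactly when the composite of $\Phi$ with the unit $S\to Y\otimes Y^*$ is zero, and this condition is symmetric in $Y$ and $Y^*$. By Lemma~\ref{lem_bgg} it therefore remains to show that $\Phi\otimes\id_{\sigma^*X}\neq0$.

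After inverting $\chi$, this morphism is the external tensor product, over the graded field $k[\chi^{\pm1}]$, of $\id_{\sigma^*K}$ and $r$ copies of $\phi\otimes\id_{B'}$. Each factor is non-zero, so the product is non-zero by the K\"unneth formula. Localizing at the origin does not affect this, because $z$ acts as zero on $\sigma^*K$ and $x,y,t$ act nilpotently on $B'$, up to homotopy.
\end{proof}

So each of the two factors in the bound $n(n+1)$ for duality is needed up to a constant, by Propositions~\ref{prop_linear} and~\ref{prop_tensor}. By Proposition~\ref{prop_sharp} their product is needed in any argument which uses only the equality of orders. We do not know whether the product is needed for duality itself. Is $\level_MM^\vee$ bounded by a linear function of the embedding dimension in every characteristic?

\begin{thebibliography}{MMRS25}

\bibitem[AB00a]{AB00a} L.~L. Avramov and R.-O. Buchweitz, \emph{Homological algebra modulo a regular sequence with special attention to codimension two}, J. Algebra \textbf{230} (2000), 24--67.

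\bibitem[AB00b]{AB00b} L.~L. Avramov and R.-O. Buchweitz, \emph{Support varieties and cohomology over complete intersections}, Invent. Math. \textbf{142} (2000), 285--318.

\bibitem[ABIM10]{ABIM10} L.~L. Avramov, R.-O. Buchweitz, S.~B. Iyengar and C.~Miller, \emph{Homology of perfect complexes}, Adv. Math. \textbf{223} (2010), 1731--1781.

\bibitem[BFK12]{BFK12} M.~Ballard, D.~Favero and L.~Katzarkov, \emph{Orlov spectra: bounds and gaps}, Invent. Math. \textbf{189} (2012), 359--430.

\bibitem[Bha18]{Bha18} B.~Bhatt, \emph{On the direct summand conjecture and its derived variant}, Invent. Math. \textbf{212} (2018), 297--317.

\bibitem[BS15]{BS15} J.~Burke and G.~Stevenson, \emph{The derived category of a graded Gorenstein ring}, in Commutative algebra and noncommutative algebraic geometry II, MSRI Publ. \textbf{68}, 2015; arXiv:1507.00830.

\bibitem[BV03]{BV03} A.~Bondal and M.~Van den Bergh, \emph{Generators and representability of functors in commutative and noncommutative geometry}, Mosc. Math. J. \textbf{3} (2003), 1--36.

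\bibitem[Hop87]{Hop87} M.~J. Hopkins, \emph{Global methods in homotopy theory}, in Homotopy theory (Durham, 1985), London Math. Soc. Lecture Note Ser. \textbf{117}, 1987, 73--96.

\bibitem[Let21]{Let21} J.~C. Letz, \emph{Local to global principles for generation time over commutative noetherian rings}, Homology Homotopy Appl. \textbf{23} (2021), 165--182; arXiv:1906.06104.

\bibitem[LP21]{LP21} J.~Liu and J.~Pollitz, \emph{Duality and symmetry of complexity over complete intersections via exterior homology}, Proc. Amer. Math. Soc. \textbf{149} (2021), 619--631; arXiv:2006.04958.

\bibitem[LP25]{LP25} J.~Liu and J.~Pollitz, \emph{Classifying thick subcategories over a Koszul complex via the curved BGG correspondence}, arXiv:2502.13806.

\bibitem[LT81]{LT81} J.~Lipman and B.~Teissier, \emph{Pseudo-rational local rings and a theorem of Brian\c{c}on--Skoda about integral closures of ideals}, Michigan Math. J. \textbf{28} (1981), 97--116.

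\bibitem[MMRS25]{MMRS25} L.~Ma, P.~M. McDonald, R.~R.G. and K.~Schwede, \emph{The Brian\c{c}on--Skoda theorem for pseudo-rational and Du Bois singularities and uniformity in excellent rings}, arXiv:2510.11540.

\bibitem[Nee92]{Nee92} A.~Neeman, \emph{The chromatic tower for $D(R)$}, Topology \textbf{31} (1992), 519--532.

\bibitem[SH06]{SH06} I.~Swanson and C.~Huneke, \emph{Integral closure of ideals, rings, and modules}, London Math. Soc. Lecture Note Ser. \textbf{336}, Cambridge University Press, 2006.

\bibitem[Ste14]{Ste14b} G.~Stevenson, \emph{Duality for bounded derived categories of complete intersections}, Bull. Lond. Math. Soc. \textbf{46} (2014), 245--257; arXiv:1206.2724.

\bibitem[Tho97]{Tho97} R.~W. Thomason, \emph{The classification of triangulated subcategories}, Compositio Math. \textbf{105} (1997), 1--27.

\end{thebibliography}

\end{document}
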